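# Exact Solution of 4D $N=2$ $SO$–$USp$ Gauge Theories on Branched Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Coulomb branch of $N=2$ gauge theories with alternating $SO(2r)$ and $USp(2r)$ factors, for all finite ADE quivers and for the affine quivers $\hat A_{\rm odd}$, $\hat D_{\rm odd}$ and $\hat E_6$. Ranks and flavors are arbitrary as long as no $\beta$-function is positive. The solution is the geometry of a larger unitary quiver with one prescribed singular fiber. An orthogonal node with three neighbors forces extra cuts which belong to no gauge factor. They are labelled by Kostant's cascade of orthogonal roots.

## 1. Introduction

Katz, Mayr and Vafa [1] used local mirror symmetry to solve the $N=2$ quiver theories with $SU$ gauge factors. The quivers are finite or affine ADE Dynkin diagrams. Nekrasov and Pestun [2] later derived the solution from instanton counting, as a curve $\chi_i(Y)=T_i(x)$. Here the $\chi_i$ are characters of the Lie algebra of the quiver and the $T_i$ are polynomials.

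Another large class in the classification of $N=2$ gauge theories [3] has alternating orthogonal and symplectic factors. Linear chains of this kind were solved with orientifold branes [4,5]. Zhang [6] derived the limit shape equations for these quivers, introduced the corresponding characters, and worked out the linear case.

The difficulty is that the $T_i$ now have poles at $x=0$, which the equations on the cuts away from that point do not fix. For chains they follow from a condition at the orientifold plane, as they do for $SU$ chains with antisymmetric matter [7,8]. To our knowledge they have not been determined for any branched diagram.

In this paper we determine them. The result is the following.

*Let $\Gamma$ be a finite ADE diagram, or one of $\hat A_n$ ($n\ge3$ odd), $\hat D_n$ ($n$ odd), $\hat E_6$. Put factors $SO(2r_i)$, $r_i\geq3$, and $USp(2r_i)$ alternately on its nodes, in either order. Allow any ranks and massive flavors for which no $\beta$-function is positive. Then the Coulomb branch is solved by the curve of a unitary quiver with ranks $r_i+\kappa_i$, written in the variable $u=x^2$, with differentials $\sqrt u\,d\log Y_i$. The integers $\kappa_i$ are given in section 3, and the fiber over $u=0$ is specified in section 6.*

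The physical input consists of two standard holomorphy properties of the instanton expansion and the known solution for a single gauge factor. We prove that these determine the prepotential, up to a redefinition of the couplings, and that our curves have all three properties. We do not evaluate instanton integrals.

Section 2 sets up the theories and proves uniqueness. Section 3 shows by a short calculation why extra cuts are needed, and lists them. Section 4 constructs the curves and their prepotential. Section 5 treats the trivalent node and completes the derivation. Section 6 puts the solution in algebraic form and gives examples, and section 7 lists the cases left open.

## 2. Basic Setup

### 2.1. The Theories

Let $s_i=+1$ at orthogonal nodes and $s_i=-1$ at symplectic nodes. Each link carries a bi-fundamental half-hypermultiplet, and node $i$ has $f_i$ flavors with masses $m_{i,f}$. The condition on the $\beta$-functions is
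$$d_i=2r_i-\sum_{j\sim i}r_j-f_i-2s_i\ge0. \tag{2.1}$$
For the affine diagrams in our list the Dynkin labels $n_i$ obey $\sum n_is_i=0$. Then (2.1) forces $f_i=d_i=0$, so these theories are superconformal.

Let $q_i$ be the instanton factor. Put $e^{\tau_i}=q_i$ at orthogonal nodes and $e^{\tau_i}=q_i^2$ at symplectic nodes, so that $e^{\tau_i}$ has dimension $2d_i$. With $u=x^2$ define
$$R_i=e^{\tau_i}u^{2s_i}P_i(u),\qquad P_i=\prod_f(u-m_{i,f}^2),\qquad \mu_i=\prod_f\big(\sqrt{-1}\,m_{i,f}\big). \tag{2.2}$$
Thus $\mu_i^2=P_i(0)$.

### 2.2. Characters

We use the characters of [2]. For $\gamma=\sum\gamma_i\alpha_i$ in the root lattice of $\Gamma$, put
$$A_i=\frac{Y_i^2}{R_i\prod_{j\sim i}Y_j},\qquad A_\gamma=\prod_iA_i^{\gamma_i},\qquad \chi_i=Y_i\sum_{\gamma\ge0}M_i(\gamma)A_\gamma^{-1}. \tag{2.3}$$
Here $M_i(\gamma)$ is the multiplicity of the weight $\lambda_i-\gamma$ in the $i$-th fundamental module. The $\chi_i$ are invariant under the Weyl reflections $Y_i\to Y_i/A_i$. For affine $\Gamma$ the sums converge when the $A_i^{-1}$ are small.

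Let $\gamma_1,\dots,\gamma_n$ be positive real roots whose Gram matrix is a Cartan matrix of finite type. Substitute
$$Y_i=E_i\prod_ay_a^{(\gamma_a)_i},\qquad U_a=A_{\gamma_a}(E)^{-1}.$$
Let $\theta_a$ be the characters (2.3) of the smaller diagram, with $(y,U)$ in place of $(Y,R)$. Decomposing the fundamental modules under the corresponding subalgebra gives
$$\chi_i=E_i\prod_a\theta_a^{(\gamma_a)_i}+O(q). \tag{2.4}$$
Each coefficient of this series is a polynomial in $\theta_a$, $E_j^{\pm1}$, $u^{\pm1}$ and $P_j$.

One special case will be used repeatedly. Take all simple roots except $\alpha_i$, with $E_i=Y_i$ and the other $E_j=1$. The corrections in (2.4) are then of positive order in $R_i$, and we can invert:

$(*)$ *$Y_i$ and the $\theta_a$ are series in $R_i$ whose coefficients are polynomials in the $\chi_j$, the other $R_j$, and $1/\chi_i$.*

### 2.3. Strategy: Holomorphy Determines the Prepotential

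Write the prepotential as
$$F=\sum_i\tau_i\sum_la_{i,l}^2+F_{\rm 1\text{-}loop}+\sum_{k\ne0}q^kF_k(a,m),\qquad v_i=\frac{\partial F}{\partial\tau_i}. \tag{2.5}$$
The $v_i$ are the expectation values of the quadratic Casimirs [9]. We use three properties of the gauge theory.

**(H1)** Each $F_k$ is rational in $a$, polynomial in $m$, invariant under the Weyl group of the gauge group, and homogeneous of degree $2-\dim q^k$. Its poles lie on root hyperplanes of the gauge group.

**(H2)** Let $\alpha$ be a root of the $i$-th gauge factor, and $a^\perp$ the projection of $a$ to the hyperplane $\alpha=0$. Near a generic point of this hyperplane, each $v_j$ is a power series in $q$ with coefficients holomorphic in $v_i$ and $a^\perp$.

**(H3)** If only $q_i$ is nonzero, $F$ is the prepotential of the curve
$$Y+\frac{R_i\prod_{j\sim i}t_j}{Y}=t_i(u)+\begin{cases}0,&s_i=+1,\\[2pt] 2q_i\mu_i\prod_{j\sim i}p_j\,/\,u,&s_i=-1.\end{cases} \tag{2.6}$$
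Here $t_i$ is a polynomial of degree $r_i$. For the neighbors, $t_j=\prod_l(u-a_{j,l}^2)$ and $p_j=\prod_l(\sqrt{-1}\,a_{j,l})$.

The first two properties express the holomorphy of the Wilsonian action. Away from root hyperplanes the only charged fields which can become light are hypermultiplets, and their singularity is the one-loop term. Near a generic point of a root hyperplane the light theory is pure $SU(2)$ together with abelian vector multiplets. Its chiral ring is generated by $a^\perp$ and the $SU(2)$ Casimir, and $v_i$ can replace that Casimir.

Property (H3) is the known solution of super-QCD [10,11]. It holds after the usual redefinition of couplings and up to $a$-independent terms, and we make this adjustment first.

*Two series satisfying (H1)–(H3) agree up to $a$-independent terms and shifts of the $\tau_i$ by power series in the marginal couplings.*

To prove this, suppose $F$ and $F'$ agree in total degree less than $|k|$, and let $D=F_k-F'_k$. By (H3) we may assume that $k$ has at least two nonzero entries. Given a root $\alpha$ of the $i$-th factor, choose $j\ne i$ with $k_j>0$. By (H2),
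$$v_j=\sum_n q^nG_n(v_i,a^\perp),$$
where $G_0=\sum_l a_{j,l}^2$ does not depend on $v_i$.

Insert the expansions of $v_i$ and $v_j$. The coefficient of $q^n$ equates a constant multiple of $n_jF_n$ to $G_n$ at the classical value of $v_i$, plus terms built from $G$'s and $F$'s of lower total degree. By induction $G_n=G'_n$ for $|n|<|k|$. Therefore $D$ is a multiple of $G_k-G_k'$, and is regular at $\alpha=0$.

This holds for every root, so by (H1) $D$ is a Weyl invariant polynomial of degree at most two. Hence $D=\sum_i c_i\sum_la_{i,l}^2$ plus an $a$-independent term, with $c_i=0$ unless $q^k$ is dimensionless. We remove $D$ by subtracting that term and shifting $\tau_i$ by $c_iq^k$. Both operations preserve (H1)–(H3), and the induction continues.

It remains to construct one family of curves with these properties.

## 3. Why Extra Cuts Are Needed

### 3.1. A Spurious Pole

Consider the $D_4$ quiver with an orthogonal center $c$ and symplectic ends $a=1,2,3$. Suppose first that the only cuts are those of the gauge factors, on which $Y_i^+Y_i^-=R_i\prod_{j\sim i}Y_j$.

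At $q_c=0$ and to first order in $q_a$, (2.6) gives
$$Y_a=t_a(u)\Big(1+\frac{2q_a\mu_ap_c}{t_a(0)\,u}\Big),$$
where the $t$'s are the classical polynomials. A pair of cuts at $x=\pm a_{c,l}$ with $Y^+Y^-=R$ contributes $2R/(\partial_xt_c)^2$ to $v_c$ at first order. This gives the first term in the following coefficient of $q_cq_1q_2q_3$:
$$F_{1111}=4\mu_1\mu_2\mu_3\left[p_c^3\sum_l\frac{Q(a_{c,l}^2)}{a_{c,l}^4\,t_c'(a_{c,l}^2)^2}-\frac{Q(0)}{p_c}\right],\qquad Q(u)=P_c(u)\prod_a\frac{t_a(u)}{t_a(0)}. \tag{3.1}$$

As $a_{c,l}\to0$, the first term in the bracket behaves as $Q(0)/p_c$. But $a_{c,l}$ is not a root of $SO(2r_c)$, so this pole violates (H1).

The second term cancels the pole. It is the contribution of one more cut at the origin, of the kind that a symplectic node has there, but attached to the non-simple root $2\alpha_c+\alpha_1+\alpha_2+\alpha_3$. It comes from the factor $y_\beta^2=1+4\sigma_\beta/u+\dots$ of $Y_c$ in (4.2) below.

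### 3.2. The Cascade

This suggests a rule for a set $\mathcal B$ of roots. Start with the simple roots of the symplectic nodes. Whenever an orthogonal node $c$ has inner product $-1$ with three roots $\beta_1,\beta_2,\beta_3\in\mathcal B$, add $2\alpha_c+\beta_1+\beta_2+\beta_3$. Let $X\subset\Gamma$ be the union of the supports of the roots in $\mathcal B$. The outcome is:

| $\Gamma$ | $X$ | non-simple roots in $\mathcal B$ |
|---|---|---|
| no trivalent $SO$ node | the $USp$ nodes | none |
| $D_n$ with trivalent $SO$; $\hat D_n$, $n$ odd | $D_{2m}$, $m=\lfloor n/2\rfloor$ | highest roots of $D_4\subset D_6\subset\dots\subset D_{2m}$ |
| $E_6$, $\hat E_6$ with trivalent $SO$ | $D_4$ | highest root of $D_4$ |
| $E_7$, $E_8$ with trivalent $SO$ | $\Gamma$ | highest roots of $D_4\subset D_6\subset E_7\ (\subset E_8)$ |

In each case $\mathcal B$ is Kostant's cascade [12] for $X$. For $D_{2m}$ it consists of the roots $\epsilon_{2k-1}\pm\epsilon_{2k}$. For $E_8$, in Bourbaki's labelling, the orthogonal nodes are $1,4,6,8$, and the added roots are
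$$\begin{aligned}\beta^{(4)}&=2\alpha_4+\alpha_2+\alpha_3+\alpha_5,&\beta^{(6)}&=2\alpha_6+\alpha_5+\alpha_7+\beta^{(4)},\\ \beta^{(7)}&=2\alpha_1+\alpha_3+\beta^{(4)}+\beta^{(6)},&\beta^{(8)}&=2\alpha_8+\alpha_7+\beta^{(6)}+\beta^{(7)}.\end{aligned}$$
From these lists one reads off three facts.

**(a)** The roots in $\mathcal B$ are mutually orthogonal.

**(b)** Each has $\sum_is_i\beta_i=-1$, and $\beta_j$ is even at orthogonal nodes.

**(c)** An orthogonal node $c$ has inner product $-1$ with $n\le3$ roots $\beta_1,\dots,\beta_n\in\mathcal B$. If $n=3$, then $\beta_0=2\alpha_c+\beta_1+\beta_2+\beta_3$ is also in $\mathcal B$. All other roots in $\mathcal B$ are orthogonal to $\alpha_c$.

Define
$$\kappa=\sum_{\beta\in\mathcal B}\beta=\sum_i\kappa_i\alpha_i,\qquad w_i=2s_i+(\kappa,\alpha_i). \tag{3.2}$$
By (a) and (c), $w_i\ge0$, and $w_i=0$ on $X$.

## 4. Construction of the Curves

### 4.1. The Origin

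Let $E_i$ and $e_\beta$ ($\beta\in\mathcal B$) be holomorphic and nonzero on a small disc $|u|\le\delta$. Put $U_\beta=A_\beta(E)^{-1}$. By (b), $u^2U_\beta$ is holomorphic. Its value at $u=0$ is $\sigma_\beta^2$, where
$$\sigma_\beta=\prod_{s_i=-1}(q_i\mu_i)^{\beta_i}\prod_{s_j=+1}\big(q_jP_j(0)\big)^{\beta_j/2}\prod_kE_k(0)^{-(\beta,\alpha_k)/2}. \tag{4.1}$$
This requires a choice of $\sqrt{E_j(0)}$ at orthogonal nodes only. A *local solution* is defined by
$$y_\beta+\frac{U_\beta}{y_\beta}=e_\beta(u)+\frac{2\sigma_\beta}{u},\qquad Y_i=E_i\prod_{\beta\in\mathcal B}y_\beta^{\beta_i}, \tag{4.2}$$
with $y_\beta$ close to $e_\beta$ on the boundary circle. In the $x$-plane each $y_\beta$ has one short cut, and $uy_\beta=\sigma_\beta+O(x)$.

By (2.4), $\chi_i(Y)$ is single valued on the punctured disc. Its pole has order at most $\kappa_i$. Indeed, $\hat Y_i=u^{\kappa_i}Y_i$ is finite and nonzero on the disc, and
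$$u^{\kappa_i}\chi_i(Y;R)=\chi_i(\hat Y;\hat R),\qquad \hat R_i=e^{\tau_i}u^{w_i}P_i(u), \tag{4.3}$$
where $\hat R_i$ is a polynomial. For affine $\Gamma$, apply this to each orbit of the reflections in $\mathcal B$ and use the maximum principle.

The form (4.2) is preserved by $y_\beta\to hy_\beta$, $E_i\to h^{-\beta_i}E_i$, for any nonzero holomorphic $h$. We use this freedom to set $e_\beta=1$ for non-simple $\beta$, and $E_i=1$ at symplectic nodes. One function $e_i$ per node remains: $e_{\alpha_i}$ at a symplectic node and $E_i$ at an orthogonal one. Then (2.4) reads $\chi_i=e_i+O(q)$.

Now choose generic numbers $z_{i,l}$ and put
$$t_i=c_i\prod_{l=1}^{r_i}(u-z_{i,l}^2),\qquad p_j=\sqrt{c_j}\prod_l\big(\sqrt{-1}\,z_{j,l}\big).$$
Here $c_i=1+O(q)$ is the limit of $u^{-r_i}\chi_i$ at $u=\infty$ when all $Y_j=u^{r_j}$. It exists by (2.1).

We require that the regular part of $\chi_i(Y)$ be $t_i$, with $\sqrt{e_j(0)}=p_j+O(q)$. This determines the $e_i$ recursively. The series converge for small $q$, by the implicit function theorem in the algebra of absolutely convergent Laurent series on $|u|=\delta$. We obtain rational functions
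$$T_i(u)=t_i(u)+\sum_{n=1}^{\kappa_i}T_{i,n}u^{-n}. \tag{4.4}$$
The $T_{i,n}$ vanish at $q=0$. Their Taylor coefficients in $q$ are polynomials in the masses, the coefficients of the $t_i$, and the $p_j^{\pm1}$. In particular no division by $t_i(0)$ occurs at symplectic nodes.

### 4.2. The Curve and Its Periods

The curve is
$$\chi_i(Y)=T_i(u),\qquad i\in\Gamma. \tag{4.5}$$
Outside small discs around $x=0$ and $x=\pm z_{i,l}$ it has a unique sheet with $Y_i=t_i(1+O(q))$. This sheet agrees with the local solution on $|u|=\delta$. We define $v_i$ by its expansion at infinity,
$$\log Y_i=r_i\log u-v_i/u+\dots$$

Near $z_{i,l}$, apply (2.4) to the single root $\alpha_i$. It shows that the $Y_j$ with $j\ne i$, and also $Y_i(1+A_i^{-1})$, are holomorphic there. So $Y_i$ has one square root cut, on which $Y_i^+Y_i^-=R_i\prod_{j\sim i}Y_j$. Let $b_{i,l}$ be one of its endpoints, and put
$$a_{i,l}=\frac1{2\pi i}\oint_{z_{i,l}}x\,d\log Y_i,\qquad a^D_{i,l}=\int_{-b_{i,l}}^{b_{i,l}}x\,d\log A_i. \tag{4.6}$$
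The second integral is the period of $x\,d\log Y_i$ on the cycle which returns along the reflected sheet.

By $(*)$, the coefficients of $\log (Y_i/t_i)$ in $q$ have poles only at the zeros of $t_i$ and at $u=0$. Hence $a_{i,l}=z_{i,l}+O(q)$. After inverting this relation, $v_i=\sum_la_{i,l}^2+O(q)$ has coefficients rational in $a$ and polynomial in $m$. They are homogeneous and Weyl invariant. Their poles can lie only at
$$a_{i,l}=\pm a_{i,l'}\qquad\text{or}\qquad a_{i,l}=0. \tag{4.7}$$

### 4.3. The Prepotential

We show that $v_i$ and $a^D$ are derivatives of one function. Let $\delta,\delta'$ be variations of $(a,\tau)$ with $\delta a=0$. Write $\eta_i=\delta\log Y_i$ and $\omega_i=\delta\log A_i$, and likewise for $\delta'$.

The periods of $\eta_i\,dx$ around the discs vanish. At the origin this follows from parity, and elsewhere from $\delta a=0$. So $\eta_i$ and $\omega_i$ have odd primitives $H_i$ and $\Omega_i$. Consider
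$$\Xi=\sum_i\big(\Omega_i\eta'_i-H_i\,\delta'\tau_i\big)dx .$$
Its integral over a large circle is $2\pi i\sum_i(\delta\tau_i\,\delta'v_i-\delta'\tau_i\,\delta v_i)$.

In each disc, $Y_i=E_i\prod y_\beta^{\beta_i}$ with $E$ holomorphic and mutually orthogonal roots $\beta$. Away from the origin there is just one, a simple root. Substituting this form gives
$$\Xi=\tfrac12\sum_\beta\Omega_\beta\,\omega'_\beta\,dx+\text{holomorphic},$$
where $\Omega_\beta=\sum\beta_i\Omega_i$ and $\omega_\beta=\sum\beta_i\omega_i$.

Both $\omega_\beta$ and $\omega'_\beta$ have the form $h(x)/\sqrt{(x-b)(x-b')}$ with $h$ holomorphic, where $b,b'$ are the ends of the cut. At the origin this follows from (4.2), which says that $A_\beta^{1/2}+A_\beta^{-1/2}=2+ug(u)$ with $g$ holomorphic and nonzero.

Since $\omega_\beta$ has zero period, $\Omega_\beta-\Omega_\beta(b)$ is the square root times a holomorphic function. Therefore
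$$\oint\Omega_\beta\,\omega'_\beta\,dx=\Omega_\beta(b)\oint\omega'_\beta\,dx.$$
The last integral is zero at the origin and equals $\mp4\pi i\,\delta'a_{i,l}$ at $\pm z_{i,l}$. Also $\delta a^D_{i,l}=-2\Omega_i(b_{i,l})$. Summing over the discs, we find
$$\sum_i\big(\delta\tau_i\,\delta'v_i-\delta'\tau_i\,\delta v_i\big)=\sum_{i,l}\delta a^D_{i,l}\,\delta'a_{i,l}. \tag{4.8}$$

Taking $\delta'a=0$ shows that $v_i=\partial F/\partial\tau_i$ for a convergent series of the form (2.5). The general case shows that $a^D-\partial F/\partial a$ is independent of $\tau$, so it can be evaluated as $q\to0$. In that limit, up to terms linear in $a$ and $m$ which depend on the paths,
$$a^D_{i,l}-2\tau_ia_{i,l}\to\int_{-a_{i,l}}^{a_{i,l}}\Big(2s_i\log u+\log P_i+\sum_{j\sim i}\log t_j-2\log t_i\Big)dx .$$
After a constant shift of the $\tau_i$, this is the gradient of
$$F_{\rm 1\text{-}loop}=2\sum_{\rm hypers}K\big(w(a)+m\big)-2\sum_{\rm roots}K\big(\alpha(a)\big),\qquad K(z)=\tfrac12z^2\big(\log z-\tfrac32\big),$$
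where $w$ runs over weights and half-hypermultiplets count one half. Thus $a^D=\partial F/\partial a$, with the correct one-loop term.

Property (H3) is immediate. If only $q_i$ is nonzero, then $Y_j=t_j$ for $j\neq i$, and (4.5) becomes (2.6).

For (H2), use $\alpha(z)^2$ and $z^\perp$ as coordinates near a generic point of the hyperplane $\alpha=0$. There all $p_j\ne0$, so the coefficients of the $T_j$, and hence the $v_j$, are holomorphic order by order. The components of $a^\perp$ are integrals over contours which enclose both colliding zeros of $t_i$ or neither. They are holomorphic too. At $q=0$ the functions $(v_i,a^\perp)$ are local coordinates, so we can invert order by order. This gives (H2).

All the loci in (4.7) are root hyperplanes, except $a_{c,l}=0$ at an orthogonal node $c$. To establish (H1) we must exclude poles there.

## 5. The Trivalent Node and Vanishing Pfaffians

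By (c), an orthogonal node interacts with the cuts at the origin through a subsystem of type $D_4$, or a degeneration of it. One calculation therefore covers all quivers.

### 5.1. The $D_4$ Characters

Take the $D_4$ diagram with variables $y_c,y_a$ and characters $\theta_c,\theta_a$. Allow general couplings
$$U_c=u^2\rho(u),\qquad U_a=\varphi_a(u)^2/u^2,\qquad \varphi_0=\rho\,\varphi_1\varphi_2\varphi_3,$$
with $\rho,\varphi_a$ holomorphic. We claim that the characters of the local solutions are exactly
$$\begin{aligned}\theta_a&=h_a+\frac{2\varphi_ap}{u}+\frac{8\varphi_0\varphi_a}{u^2},\\ \theta_c&=p^2+uh_c+2\sum_a\frac{\varphi_0}{\varphi_a}h_a+\frac{12\varphi_0p}{u}+\frac{28\varphi_0^2}{u^2},\end{aligned} \tag{5.1}$$
with $h_a,h_c$ holomorphic and $p$ a nonzero constant.

Write
$$8+\varepsilon_a=\frac{u^2\theta_a}{\varphi_0\varphi_a},\qquad 28+\varepsilon_c=\frac{u^2\theta_c}{\varphi_0^2}.$$
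These are the ordinary fundamental characters of an element $g$ in the torus of $Spin(8)$. For a local solution, (4.1) and $uy_\beta=\sigma_\beta+O(x)$ give $u^2y_a=\varphi_0\varphi_a+O(x)$ and $u^2y_c=\varphi_0^2+O(x)$. This says that $g=1+O(x)$.

Let $e^{\pm\xi_k}$ be the eigenvalues of $g$ in the vector representation. Let $S_n$ be the elementary symmetric functions of the four numbers $4\sinh^2(\xi_k/2)$. Then $S_n=O(u^n)$, and
$$S_1=\varepsilon_1,\quad S_2=\varepsilon_c-6\varepsilon_1,\quad S_3=8(\varepsilon_1+\varepsilon_2+\varepsilon_3)+\varepsilon_2\varepsilon_3-4\varepsilon_c,\quad S_4=(\varepsilon_2-\varepsilon_3)^2 .$$
By triality the $\varepsilon_a$ vanish at $u=0$ and have a common linear coefficient. Call it $2p/\varphi_0(0)$. The condition $S_3=O(u^3)$ then fixes $\varepsilon_c$ modulo $u^3$, and we get (5.1).

The polar part of $\theta_a$ vanishes with $\varphi_a$, and its first order term shows that $p=\sqrt{e_c(0)}+O(q)$. Conversely, (5.1) has exactly one member with given regular parts and a given sign of $p\neq0$. The same is true of local solutions, by section 4.1. So the two families coincide.

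The point of (5.1) is that it is polynomial in $p$, $\rho$ and the $\varphi_a$.

### 5.2. The Period Near $p=0$

Let $h_c(0)\ne0$, and let $\pm x_0$ be the two small zeros of $p^2+uh_c$. The corresponding period is
$$a={\rm Res}_{x_0}\,x\,d\log y_c,$$
computed order by order. We show that its coefficients are holomorphic at $p=0$.

Expand in $\rho$ alone. By $(*)$, both $y_c$ and $\vartheta=y_1+U_1y_c/y_1$ have coefficients polynomial in the $\varphi_a$, with poles only at $x=0,\pm x_0$. It therefore suffices to prove the claim for each fixed $\varphi_1$ with $\varphi_1(0)\neq0$.

Let $\zeta_\pm$ be the roots of
$$\zeta^2-u\vartheta\,\zeta+\varphi_1^2y_c=0 .$$
They are $u$ times the first two terms of $\theta_1$. At $\rho=0$ the discriminant is
$$u\,\big(uh_1^2+4\varphi_1ph_1-4\varphi_1^2h_c\big).$$
The bracket is nonzero on a fixed disc $|x|\le\delta'$ for all small $p$. So at $\rho=0$ the $\zeta_\pm$ are holomorphic in $x$ on this disc, and we label them so that $\zeta_\pm(\pm x_0)=0$. At higher orders they can have poles only at $0,\pm x_0$. We examine these points for $p\ne0$.

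*At $x_0$.* The eight terms of $u\theta_1$ are the roots of a polynomial whose coefficients are Weyl invariant. These coefficients are polynomials in the $\theta$'s, the $U$'s and $u$, hence regular at $x_0$. At $\rho=0$ and $x=x_0$, $\zeta_-$ is the only nonzero root. It is therefore regular there to all orders. Since $\zeta_+\zeta_-=\varphi_1^2y_c$, the form $x\,d\log(\zeta_+/\zeta_-)$ has residue $a$ at $x_0$. The same argument gives residue $a$ at $-x_0$.

*At $0$.* On a local solution, (4.2) gives
$$\frac{(\zeta_++\zeta_-)^2}{\zeta_+\zeta_-}=\frac{\vartheta^2}{U_1y_c}=\frac{(e_{\alpha_1}+2\sigma_{\alpha_1}/u)^2}{U_{\alpha_1}}=4+O(u).$$
After multiplication by $\varphi_1^2$, each order in $\rho$ of the statement $\vartheta^2/(U_1y_c)=4+O(u)$ is polynomial in the $\varphi_a$. It therefore holds for finite $\varphi_a$. The coefficient of $u$ is nonzero at $\rho=0$, so $\zeta_+/\zeta_-$ is holomorphic and equal to $1$ at $x=0$, to all orders.

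We conclude that
$$a=\frac1{4\pi i}\oint_{|x|=\delta'}x\,d\log\frac{\zeta_+}{\zeta_-}. \tag{5.2}$$
The contour is fixed and the integrand is holomorphic at $p=0$. This proves the claim.

### 5.3. General Quivers

Fix an orthogonal node $c$, with $\beta_1,\dots,\beta_n$ as in (c). Apply (2.4) to $\alpha_c,\beta_1,\dots,\beta_n$ together with the roots of $\mathcal B$ orthogonal to $\alpha_c$. Take $E_j=e_j$ at orthogonal nodes $j\ne c$, and $E_i=1$ elsewhere. The couplings of the block $\alpha_c,\beta_1,\dots,\beta_n$ then have the form used in section 5.1, with $\rho=q_cP_c$. The $\varphi_a$ are holomorphic for generic masses.

Prescribe the characters of this block by (5.1). Take $h_a=e_i$ if $\beta_a=\alpha_i$ is simple, and $h_a=1$ otherwise. If $n<3$, set the missing $\varphi_a=0$ and $h_a=1$. For the remaining roots keep (4.2). Then
$$\chi_c=p^2+uh_c+O(q),\qquad \chi_i=e_i+O(q)\quad(i\ne c).$$

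We may thus prescribe $p$ and all coefficients of the $t_i$ except $t_c(0)$, and solve recursively for $h_c$ and the $e_i$. No division by $p$ occurs. For $p\ne0$, section 5.1 shows that the result is a local solution. By uniqueness it is the one constructed in section 4.1, with $t_c(0)=p^2+O(q)$.

In these coordinates the $T_i$ are regular at a generic point of $p=0$. So are the $v_i$, and the periods of the cuts away from the origin. The remaining period is the one in section 5.2, because the other factors of $Y_c$ are regular at $x_0$ by $(*)$.

At $q=0$ the periods are local coordinates. Hence the coefficients of $v_i(a)$, and therefore the $F_k$, have no pole at $a_{c,l}=0$. This proves (H1). By section 2.3, *the curves (4.5) give the exact prepotential of the gauge theory.*

## 6. Exact Solution in Algebraic Form

### 6.1. The Singular Fiber

By (4.3), the curve is
$$\chi_i(\hat Y;\hat R)=\hat T_i(u), \tag{6.1}$$
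where $\hat T_i=u^{\kappa_i}T_i$ is a polynomial of degree $r_i+\kappa_i$ with leading coefficient $c_i$. This is the curve of [2] for a unitary quiver with ranks $r_i+\kappa_i$ and matter polynomials $u^{w_i}P_i$. It has $\sum\kappa_i$ more coefficients than the Coulomb branch has dimensions. They are fixed by the following condition.

**(L)** *Over $u=0$ the curve has a point near which $\log A_\alpha=O(\sqrt u)$ for all roots $\alpha$ of $X$.*

Local solutions satisfy (L). Indeed $A_\beta=y_\beta^2/U_\beta=1+O(x)$ for $\beta\in\mathcal B$. For an orthogonal node $c\in X$ we have $A_c=A_c(E)\,y_{\beta_0}/(y_{\beta_1}y_{\beta_2}y_{\beta_3})$, which is $1+O(x)$ by (4.1).

Equivalently, each basic Weyl invariant of $X$ of degree $d$, evaluated on the logarithms $\log A_\alpha$, is $O(u^{d/2})$. The degrees are all even. If $\Delta_X^+$ denotes the positive roots of $X$, the number of conditions is
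$$\sum\frac d2=\frac{|\Delta_X^+|+|\mathcal B|}{2}=\sum_i\kappa_i. \tag{6.2}$$
By section 3.2 this number is $1,\ 2m^2,\ 35,\ 64$ for a component $A_1,\ D_{2m},\ E_7,\ E_8$ of $X$.

Conversely, *at generic weak coupling every nearby curve satisfying (L) is one of ours.* To see this, consider the discriminant
$$\prod_i\hat Y_i^2\prod_{\alpha>0}(1-A_\alpha^{-1})^{2\,{\rm mult}\,\alpha}.$$
It is a holomorphic function of $u$, and winds $2\sum\kappa_i$ times around $|u|=\delta$. Condition (L) puts $|\Delta_X^+|$ of its zeros at $u=0$. The branch points of the $y_\beta$ supply $|\mathcal B|$ more. By (6.2) there are no others.

On a nearby curve satisfying (L), the zero at the origin keeps its order and the other zeros stay simple. The monodromy in the disc is therefore still generated by the reflections in $\mathcal B$, and $A_\beta=1$ over $u=0$. Take $uy_\beta$ proportional to $A_\beta^{1/2}$. Then $E_i=Y_i\prod y_\beta^{-\beta_i}$ is single valued, holomorphic and nonzero, and (4.2) holds.

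So our curves fill an open set of the locus (L). The solution at all other values of the moduli and couplings is their analytic continuation in this locus.

### 6.2. Examples

*The $D_4$ quiver.* For $SO(2r_c)\times\prod_{a=1}^3USp(2r_a)$ without flavors, (5.1) is already the full answer. With $q_0=q_cq_1q_2q_3$,
$$T_a=t_a+\frac{2q_ap}{u}+\frac{8q_0q_a}{u^2},\qquad T_c=t_c+\frac{12q_0p}{u}+\frac{28q_0^2}{u^2},\qquad t_c(0)=p^2+2q_0\sum_a\frac{t_a(0)}{q_a}.$$
The modulus $p$ is the Pfaffian of the orthogonal factor.

*The $\hat E_6$ quiver.* There are two superconformal families,
$$USp(6N-2)\times SO(4N)^3\times USp(2N-2)^3,\qquad SO(6N-4)\times USp(4N-4)^3\times SO(2N)^3 .$$
In both, $r_i+\kappa_i=Nn_i$. Both therefore come from the geometry of $SU(3N)\times SU(2N)^3\times SU(N)^3$, which in [1] is a threefold fibered by cubic surfaces.

In the dictionary of [2] between that threefold and the curve, a real root with $A_\alpha=1$ is a vanishing cycle of the cubic surface. For the first family $X=A_1^4$, so (L) says that the fiber over $u=0$ is Cayley's four-nodal cubic. For the second, the fiber has a $D_4$ point, and (L) consists of the eight conditions of section 5.1. In both cases the factor $du$ in the holomorphic three-form is replaced by $d\sqrt u$.

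## 7. Remaining Cases

The diagrams $\hat D_{\rm even}$, $\hat E_7$ and $\hat E_8$ are not covered. They admit one assignment of gauge groups, with $\sum n_is_i=-2$ and room for up to four flavors. The rule of section 3.2 then produces both the affine root and the highest root. These are not orthogonal, so (4.2) does not apply.

We have also not treated odd orthogonal factors, or the finitely many non-Dynkin quivers of [3].

## References

[1] S. Katz, P. Mayr and C. Vafa, *Mirror symmetry and exact solution of 4D N=2 gauge theories I*, hep-th/9706110.

[2] N. Nekrasov and V. Pestun, *Seiberg–Witten geometry of four-dimensional N=2 quiver gauge theories*, SIGMA 19 (2023) 047, arXiv:1211.2240.

[3] L. Bhardwaj and Y. Tachikawa, *Classification of 4d N=2 gauge theories*, JHEP 12 (2013) 100, arXiv:1309.5160.

[4] K. Landsteiner, E. Lopez and D. A. Lowe, hep-th/9705199; A. Brandhuber, J. Sonnenschein, S. Theisen and S. Yankielowicz, hep-th/9705232.

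[5] Y. Tachikawa, *Six-dimensional $D_N$ theory and four-dimensional SO–USp quivers*, arXiv:0905.4074.

[6] X. Zhang, *Seiberg–Witten geometry of four-dimensional N=2 SO–USp quiver gauge theories, I*, arXiv:1910.10104.

[7] K. Landsteiner and E. Lopez, *New curves from branes*, hep-th/9708118.

[8] X. Cai, J. Chen and X. Zhang, *Seiberg–Witten geometry of linear quiver gauge theories with antisymmetric matter*, arXiv:2612.44316.

[9] M. Matone, Phys. Lett. B357 (1995) 342.

[10] P. C. Argyres and A. D. Shapere, Nucl. Phys. B461 (1996) 437; A. Hanany, Nucl. Phys. B466 (1996) 85.

[11] N. Nekrasov and S. Shadchin, *ABCD of instantons*, hep-th/0404225; S. Shadchin, *Saddle point equations in Seiberg–Witten theory*, hep-th/0408066.

[12] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Moscow Math. J. 12 (2012) 605.
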